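\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,parskip,amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}

\newlist{sumside}{itemize}{1}
\setlist[sumside]{topsep=0pt,label=-,leftmargin=2em,noitemsep}
\newcommand{\desc}[1]{\textit{#1:}}
\newcommand{\family}[1]{\subsection*{$\blacktriangleright$ #1}\leavevmode}
\newcommand{\example}{\subsubsection*{$\triangleright$ Example}}
\newcommand{\rep}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Division with remainder and the identities of
Rogers-Ramanujan-MacMahon type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the generalizations of MacMahon's partition
identity found by Kanade, Nandi and Russell. Their Families 1--7 are cases
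of one theorem, which is proved by a division with remainder on each gap of
a partition. The bijections of Stockhofe and Sylvester are not needed.
Looking at gaps also gives a direct bijection for their overpartition
theorem, with no recursions or limits.
\end{abstract}

\maketitle

\section{Introduction and motivation}

The purpose of this note is to simplify the proofs of the partition
identities of Kanade, Nandi and Russell \cite{KNR}. Their model is a theorem
of MacMahon \cite{Mac}:
\begin{quote}
The partitions of $n$ in which $1$ is not a part and no two parts differ by
$1$ are as many as the partitions of $n$ into multiples of $2$ or $3$.
\end{quote}
The results of \cite{KNR} are arranged in nine families. The central one,
Family 1, extends MacMahon's theorem in three ways to each modulus $3k+3$.
Its proof rests on Stockhofe's bijection \cite{Sto}, in the form given by
Xiong and Keith \cite{XK}. Around that bijection it places a rescaling of
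parts, a replication of parts according to their positions, and a weight
computation, and its inverse map sorts the parts into five classes.
Families 2--7 are handled similarly, using the bijection of Sylvester and of
Pak and Postnikov \cite{PP}, and the authors ask for a common treatment of
these six. Family 8 comes from a theorem on overpartitions, proved in
\cite{KNR,KR} by a recursion, a $q$-difference equation and Appell's
comparison theorem.

We prove Families 1--7 together, as Theorem \ref{thm:main}. Each sum-side
prescribes a least allowed gap between adjacent parts. We subtract this from
the actual gap and divide what is left by the modulus of the product. That
one step produces the product, and no other partition theorem is used. The
overpartition theorem is easier still, since the subtraction alone suffices
(Theorem \ref{thm:over}). We finish with a few lines on Family 9, so that
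all nine families are covered.

Several earlier arguments are close to ours. When the allowed gaps do not
depend on the neighbouring parts, as for MacMahon's theorem and its
extension by Andrews \cite{And-Mac}, conjugation turns our division into a
splitting of each multiplicity. Such splittings underlie the classical
generating function proofs and the bijections of Andrews, Eriksson, Petrov
and Romik \cite{AEPR} and of Fu and Sellers \cite{FS}. Removing a minimal
configuration is the familiar staircase idea, developed systematically in
\cite{And-SIP,CHTW}, and removing columns in groups of equal height also
occurs in the theory of flat partitions \cite{Sto,XK}. The point added here
is that the least gaps may depend on the neighbouring parts, provided that
they telescope modulo the modulus.

More recently, Russell \cite{Rus} obtained a refinement and a companion of
MacMahon's theorem, again from the Xiong--Keith theorem. Uncu \cite{Unc}
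reproved these, and found another refinement, using weighted words and
computer-assisted recurrences. These results are also cases of Theorem
\ref{thm:main}. We know of no previous proof of Family 1 for general $k$
other than the one in \cite{KNR}.

\section{Some known identities}\label{sec:known}

We write a partition as an infinite sequence
$\lambda_1\ge\lambda_2\ge\cdots$ of non-negative integers which is
eventually zero. Its \emph{parts} are the positive entries and its
\emph{gaps} are the numbers $\lambda_i-\lambda_{i+1}$, $i\ge1$. The smallest
part is thus one of the gaps; this is the ``fictitious zero'' convention of
\cite{KNR}. Every eventually zero sequence of non-negative integers is the
gap sequence of exactly one partition, whose weight is
\begin{equation}\label{eq:weight}
|\lambda|=\sum_{i\ge1} i\,(\lambda_i-\lambda_{i+1}).
\end{equation}
Partitions are added entry by entry, so their gaps add as well. As usual,
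$(a;q)_\infty=\prod_{i\ge0}(1-aq^i)$.

Fix positive integers $m$ and $t$, and put $M=mt$. Fix a set
$R\subseteq\{0,1,\dots,M-1\}$ that contains $0$ and has exactly one element
in each class modulo $m$. Let $\rep{x}$ be the element of $R$ congruent to
$x$ modulo $m$, and let
\[
\delta(x,y)=\text{the least non-negative residue of }\rep{x}-\rep{y}
\text{ modulo }M.
\]
Note that $\delta(x,y)\equiv x-y\pmod m$. We shall study the condition
\begin{equation}\label{eq:sum}
\lambda_i-\lambda_{i+1}\ \ge\ \delta(\lambda_i,\lambda_{i+1})
\qquad\text{for all } i\ge1.
\end{equation}
Here are some known sum-sides in this notation, with the triple $(m,M,R)$
that gives each.
\begin{enumerate}[leftmargin=*]
\item MacMahon \cite{Mac}: no gap is $1$. Take either $(2,6,\{0,3\})$ or
$(3,6,\{0,2,4\})$.
\item Andrews \cite{And-Mac}, after conjugation: no gap is one of
$1,3,\dots,2r-1$. Take $(2,4r+2,\{0,2r+1\})$.
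\item Russell \cite{Rus}: a gap $1$ needs $\lambda_{i+1}\not\equiv1\pmod3$,
and a gap $2$ needs $\lambda_{i+1}\equiv2\pmod3$. Take $(3,6,\{0,1,5\})$.
\end{enumerate}

\section{The method}

We display identities in the format of \cite{KNR}. A list of conditions
labelled \emph{Product}, \emph{Sum} and \emph{Conjugate} asserts that, for
each $n$, every one of them is satisfied by the same number of partitions
of $n$.

\begin{thm}\label{thm:main}
Let $m$, $M$ and $R$ be as in Section \ref{sec:known}.

\desc{Product} Every part is divisible by $m$ or is congruent modulo $M$ to
an element of $R$.

\desc{Sum} Condition \eqref{eq:sum} holds.

\desc{Conjugate} If a part has frequency $f$, and $h$ parts are larger than
it, then $f\ge\delta(h+f,h)$.

The first two counts remain equal if we prescribe the number of parts in
each non-zero class modulo $m$.
\end{thm}

\begin{proof}
Let $\mathcal A$ be the set of partitions whose entries are all congruent
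modulo $M$ to elements of $R$. Let $\mathcal B$ be the set of partitions
whose gaps are all less than $t$. We claim that
\[
(\alpha,\beta)\longmapsto\lambda=\alpha+m\beta
\]
is a bijection from $\mathcal A\times\mathcal B$ onto the set of partitions
satisfying \eqref{eq:sum}. Write
$\delta_i=\delta(\lambda_i,\lambda_{i+1})$.

Let $(\alpha,\beta)$ be given. Since $\lambda_i\equiv\alpha_i\pmod m$, we
have $\alpha_i\equiv\rep{\lambda_i}\pmod M$. So the $i$th gap of $\alpha$ is
$\delta_i+Mu_i$ for some integer $u_i\ge0$. If $v_i$ is the $i$th gap of
$\beta$, then
\begin{equation}\label{eq:div}
\lambda_i-\lambda_{i+1}-\delta_i=Mu_i+mv_i,\qquad u_i\ge0,\quad 0\le v_i<t.
\end{equation}
Hence $\lambda$ satisfies \eqref{eq:sum}. Moreover \eqref{eq:div} is a
division by $M$ with remainder $mv_i$, so $\lambda$ determines $u_i$ and
$v_i$, and with them $\alpha$ and $\beta$.

Conversely, let $\lambda$ satisfy \eqref{eq:sum}. The left side of
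\eqref{eq:div} is a non-negative multiple of $m$, so dividing it by $M$
gives $u_i$ and $v_i$ as in \eqref{eq:div}. For large $i$ we have
$\delta_i=u_i=v_i=0$. Let $\alpha$ have gaps $\delta_i+Mu_i$ and let $\beta$
have gaps $v_i$. Then $\lambda=\alpha+m\beta$ and $\beta\in\mathcal B$. Also
$\alpha\in\mathcal A$, because
\[
\alpha_i\equiv\sum_{j\ge i}\bigl(\rep{\lambda_j}-\rep{\lambda_{j+1}}\bigr)
=\rep{\lambda_i}\pmod M.
\]
This proves the claim.

By the claim and \eqref{eq:weight}, the sum-side has generating function
\[
\sum_{\alpha\in\mathcal A}q^{|\alpha|}\sum_{\beta\in\mathcal B}q^{m|\beta|}
=\prod_{\substack{n\ge1\\ n\bmod M\,\in\,R}}\frac1{1-q^n}\;
\prod_{i\ge1}\frac{1-q^{Mi}}{1-q^{mi}}
=\frac1{(q^m;q^m)_\infty}\prod_{r\in R\setminus\{0\}}\frac1{(q^r;q^M)_\infty}.
\]
This is the product-side. The refinement follows because $\lambda$ and
$\alpha$ agree modulo $m$ entry by entry, and the cancellation involves only
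multiples of $m$. Finally, in the conjugate of $\lambda$ the number $i$ has
frequency $\lambda_i-\lambda_{i+1}$ and is exceeded by $\lambda_{i+1}$
parts, which gives the conjugate form.
\end{proof}

\begin{rmk}\label{rmk:bij}
For an explicit bijection onto the product-side, let $t\ge2$ (the case $t=1$
is trivial) and use Glaisher's map \cite{Gla} in place of the cancellation.
For each $i=t^ej$ with $t\nmid j$, adjoin $t^ev_i$ copies of $mj$ to the
parts of $\alpha$. The new parts have total weight $m|\beta|$. They are the
multiples of $m$ not divisible by $M$, and the base $t$ digits of their
frequencies recover the $v_i$.
\end{rmk}

\begin{rmk}\label{rmk:init}
For the smallest part $x$, condition \eqref{eq:sum} says $x\ge\rep{x}$. Every
part of a sum-side partition obeys this inequality, since
$\lambda_i\ge\alpha_i\ge\rep{\lambda_i}$. So the initial condition may be
imposed on the smallest part or on all parts; both wordings occur in
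\cite{KNR}.
\end{rmk}

\section{Results}

The families are numbered as in \cite{KNR}. For the first seven, it only
remains to evaluate $\delta$.

\family{Family 1}

Fix $k\ge1$, and take $R$ and $c$ from one row of the table below.

\desc{Product} Every part is divisible by $3$ or is congruent modulo $3k+3$
to an element of $R$.

\desc{Sum} For adjacent entries $x\ge y$, the fictitious zero included:
\begin{sumside}
\item $x-y\ne1$;
\item $x-y\in\{2,5,\dots,3k-4\}$ requires $y\not\equiv c\pmod3$;
\item $x-y\in\{4,7,\dots,3k-2\}$ requires $y\equiv c+2\pmod3$.
\end{sumside}

\desc{Conjugate} The same three rules, with the frequency of a part in place
of $x-y$ and the number of larger parts in place of $y$.

\[
\begin{array}{c|c|c||c|c|c}
\text{Family}&R&c&y\equiv0&y\equiv1&y\equiv2\\ \hline
1.1&\{0,\,2,\,3k+1\}&2&(3k+1,\,2)&(4,\,2)&(3k+1,\,3k-1)\\
1.2&\{0,\,3k-1,\,3k+1\}&0&(3k+1,\,3k-1)&(3k+1,\,2)&(4,\,2)\\
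1.3&\{0,\,2,\,4\}&1&(4,\,2)&(3k+1,\,3k-1)&(3k+1,\,2)
\end{array}
\]

\begin{proof}
Apply Theorem \ref{thm:main} with $m=3$ and $M=3k+3$. Gaps divisible by $3$
are unrestricted. The last three columns list
$\bigl(\delta(y+1,y),\delta(y+2,y)\bigr)$ according to $y$ modulo $3$. In
each row, the least allowed gap $\equiv1\pmod 3$ is $4$ if $y\equiv c+2$,
and $3k+1$ otherwise. The least allowed gap $\equiv2\pmod3$ is $3k-1$ if
$y\equiv c$, and $2$ otherwise. These are the stated rules.
\end{proof}

\example
In Family 1.1 with $k=2$ we have $M=9$ and $R=\{0,2,7\}$. For the partition
$\lambda=(37,20,18,5,3)$ of $83$, the divisions \eqref{eq:div} are as follows.
\[
\begin{array}{c|ccccc}
\lambda_i&37&20&18&5&3\\ \hline
\rep{\lambda_i}&7&2&0&2&0\\
\lambda_i-\lambda_{i+1}&17&2&13&2&3\\
\delta_i&5&2&7&2&0\\
(u_i,v_i)&(1,1)&(0,0)&(0,2)&(0,0)&(0,1)
\end{array}
\]
So $\alpha=(25,11,9,2)$ and $\beta=(4,3,3,1,1)$. Remark \ref{rmk:bij}
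adjoins one $15$ and seven $3$s to $\alpha$. The result is a partition of
$83$ into parts $\equiv0,2,3,6,7\pmod9$.

\family{Families 2--7}

Fix odd positive integers $r$ and $s$.

\desc{Product} Every part is even or $\equiv r\pmod{r+s}$.

\desc{Sum} For adjacent entries $x\ge y$, the fictitious zero included, an
odd gap $x-y$ is at least $r$ when $y$ is even, and at least $s$ when $y$ is
odd.

\desc{Conjugate} An odd frequency is at least $r$ when the number of larger
parts is even, and at least $s$ when that number is odd.

\begin{proof}
Apply Theorem \ref{thm:main} with $m=2$, $M=r+s$ and $R=\{0,r\}$. Here
$\delta(1,0)=r$ and $\delta(0,1)=s$.
\end{proof}

The six families of \cite{KNR} are the following choices, with $k\ge1$.
\[
\begin{array}{c|cccccc}
\text{Family}&2&3&4&5&6&7\\ \hline
r&2k+1&1&3&2k+3&2k+5&2k+3\\
s&1&2k+1&2k+3&3&2k+3&2k+5
\end{array}
\]

\family{Family 8}

In an overpartition, the last copy of each part size may carry an overline.

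\begin{thm}[\cite{KNR,KR}]\label{thm:over}
Fix $k\ge2$. Call an overpartition \emph{admissible} if, whenever
$\overline b$ occurs, none of the non-overlined parts $b,\dots,b+k-2$ and
none of $\overline{b+1},\dots,\overline{b+k-1}$ occurs. Let $A_k(\ell,n)$
count the admissible overpartitions of $n$ with $\ell$ overlined parts. Then
\[
\sum_{\ell,n\ge0}A_k(\ell,n)a^\ell q^n=\frac{(-aq;q^k)_\infty}{(q;q)_\infty}.
\]
\end{thm}

\begin{proof}
Put $\eps_i=1$ if $\lambda_i$ is overlined, and $\eps_i=0$ otherwise. The
admissible overpartitions are exactly the pairs $(\lambda,\eps)$ with
\begin{equation}\label{eq:over}
\lambda_i-\lambda_{i+1}\ge\eps_i+(k-1)\eps_{i+1}\qquad\text{for all }i\ge1.
\end{equation}
Indeed, \eqref{eq:over} says that an overlined entry exceeds the next one,
and that the two exclusion rules hold for adjacent parts. Adding the
inequalities gives $\lambda_j-\lambda_i\ge\eps_j+k-1$ whenever $j<i$ and
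$\eps_i=1$, so the rules then hold for all pairs of parts.

Let $f_i$ be the left side of \eqref{eq:over} minus the right side. The
eventually zero sequences $\eps_i\in\{0,1\}$ and $f_i\ge0$ can be chosen
freely, and they determine $\lambda$. By \eqref{eq:weight},
\[
|\lambda|=\sum_{i\ge1}if_i+\sum_{i\ge1}\bigl(k(i-1)+1\bigr)\eps_i .
\]
Summing over all choices gives $\prod_{i\ge1}(1+aq^{k(i-1)+1})/(1-q^i)$.
\end{proof}

The bijection in this proof is in the spirit of the one of Joichi and
Stanton \cite{JS}. To pass to ordinary partitions, fix $0\le c<k$ and, as in
\cite{KNR}, replace $b$ by $2b$ and $\overline b$ by $2b+2c-1$. The product
becomes
\[
\frac{(-q^{2c+1};q^{2k})_\infty}{(q^2;q^2)_\infty}
=\frac{(q^{4c+2};q^{4k})_\infty}{(q^2;q^2)_\infty\,(q^{2c+1};q^{2k})_\infty},
\]
and we obtain the following identity.

\desc{Product} Even parts are $\not\equiv4c+2\pmod{4k}$, and odd parts are
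$\equiv2c+1\pmod{2k}$.

\desc{Sum}
\begin{sumside}
\item Odd parts are at least $2c+1$, and any two of them differ by at least
$2k$.
\item An odd part $2j+1$ excludes the even parts from $2j-2c+2$ to
$2j-2c+2k-2$.
\end{sumside}

Family 8 is the case $c=0$, and $c=k-1$ is a theorem of Andrews
\cite[Theorem 3]{And-Schur}.

\family{Family 9}

This family needs only the sieve for disjoint multisets of Cohen \cite{Coh}
and Remmel \cite{Rem}, whose proof we include. Fix $r\ge2$ and a set $T$ of
positive integers such that
\begin{equation}\label{eq:sep}
\lceil n/r\rceil<\lfloor n'/r\rfloor\qquad\text{for all }n<n'\text{ in }T.
\end{equation}

\desc{Product} No part belongs to $T$.

\desc{Sum} If $\lambda_i-\lambda_{i+r-1}\le1$, then
$\lambda_i+\dots+\lambda_{i+r-1}\notin T$. (At most $r-1$ fictitious zeros
are relevant.)

\begin{proof}
There is one way to write $n$ as an unordered sum of $r$ integers differing
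by at most $1$; each is $\lfloor n/r\rfloor$ or $\lceil n/r\rceil$. Let
$\phi(n)$ be the multiset of the positive ones. The sum condition says that
$\lambda$ contains no $\phi(n)$ with $n\in T$. Among partitions using only
the part sizes in $\phi(n)$, those containing $\phi(n)$ have $q^n$ times the
full generating function, so excluding them multiplies it by $1-q^n$. By
\eqref{eq:sep}, different $n\in T$ involve disjoint sets of part sizes.
Hence the sum-side has generating function
$\prod_{n\in T}(1-q^n)/(q;q)_\infty$.
\end{proof}

Family 9 is the case in which $k\ge4$, $r=\lceil k/2\rceil$, and $T$
consists of the positive integers in one class modulo $k$. Then
$n'\ge n+2r-1$, which gives \eqref{eq:sep}.

\begin{rmk}
In \cite{KNR} this family is followed by examples that omit several classes,
most of them stated without proof. The four whose recursions are given there
($r=3$ and the classes $\{0,4\}$, $\{0,5\}$, $\{3,7\}$, $\{3,8\}$ modulo $9$)
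satisfy \eqref{eq:sep}. We do not claim the whole list, which needs
correction. For instance, for $r=3$ and $\{3,9\}$ modulo $10$, the multisets
$\phi(19)=\{7,6,6\}$ and $\phi(23)=\{8,8,7\}$ overlap. They contribute
$1-q^{19}-q^{23}+q^{35}$ in place of $(1-q^{19})(1-q^{23})$, so the two
counts differ at weight $35$.
\end{rmk}

\end{document}
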